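\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,enumerate}

\newcommand\beginpf{\noindent\emph{Proof: }}
\newcommand\eprf{\hfill$\Box$\medskip}
\newcommand\remark{\noindent\emph{Remark: }}
\newcommand\step[1]{\smallskip\noindent\emph{#1.}}
\newcommand\Pre{{\cal P}}
\newcommand\HD{\mathrm{HD}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\sL{\mathtt{L}}
\newcommand\sH{\mathtt{H}}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Infinitely many phase transitions for quadratic maps:\\
a criterion and eventually stationary examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobbs used renormalisations of unbounded period to find quadratic maps with infinitely many phase transitions for the potential $-t\log|Df|$. We show that this happens for maps whose renormalisations, after the first, all have the same type. We characterise the infinitely renormalisable quadratic maps with infinitely many phase transitions and show that they include all those with essentially unbounded combinatorics. We also prove that the transition at negative $t$ is unique.
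\end{abstract}

\section*{Introduction}

The purpose of this note is to determine when renormalisation produces infinitely many phase transitions in the quadratic family. That it can do so is the main result of Dobbs \cite{D}. His maps alternate long strings of period doublings with renormalisations whose periods are chosen inductively and tend to infinity. Their transitions accumulate at $t=1$.

Our main result, Proposition \ref{prop:main}, removes both ingredients. For large $q$, a quadratic map with successive renormalisation periods $q,q+1,q+1,\ldots$ has a first order transition for every renormalisation, and these accumulate at some $t_*<1$. If the first period is changed to $q+1$, all of them disappear. In Proposition \ref{prop:crit} we give a necessary and sufficient condition for an infinitely renormalisable map to have infinitely many transitions. In Proposition \ref{prop:unb} we verify it for every map whose combinatorics is not essentially bounded. In Proposition \ref{prop:neg} we show that the transition at negative $t$ found in \cite{D} is the only one there.

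For transitive maps the picture is different: the pressure is $C^1$ by Iommi and Todd \cite{IT}, and analytic by Przytycki and Rivera-Letelier \cite{PRL}, away from at most two points. Coronel and Rivera-Letelier \cite{CRL1,CRL2} found transitive quadratic maps with a transition after the first zero of the pressure. Infinitely many transitions can be prescribed for continuous potentials on shifts \cite{KQW}, but for quadratic maps we know of no earlier examples besides those of \cite{D}.

We write $f(x)=f_c(x)=x^2+c$ with $-2\le c\le-1$. Let $\beta=\beta(c)=(1+\sqrt{1-4c})/2$ and $I=[-\beta,\beta]$. Then $f:I\to I$ is affinely conjugate to $x\mapsto ax(1-x)$, where $a=2\beta$. For an ergodic invariant probability measure $\mu$, let $h_\mu$ be its entropy and $\chi_\mu=\int\log|Df|\,d\mu$. The \emph{pressure} is
$$\Pre(t)=\sup_\mu\,(h_\mu-t\chi_\mu),$$
and an \emph{equilibrium state} is an ergodic measure attaining it. Restricting the supremum to measures on a set $Y$ defines $\Pre(t,Y)$. As in \cite{CRL1}, a \emph{phase transition} is a point where $\Pre$ is not real analytic. It is \emph{of first order} if $\Pre$ is not differentiable there. Only first order transitions are counted in \cite{D}.

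Let $I=J_0\supset J_1\supset\cdots$ be the maximal restrictive intervals of $f$, with periods $1=p_0<p_1<\cdots$. Put $g_n=f^{p_n}|_{J_n}$ and $q_n=p_{n+1}/p_n$. The \emph{core} of $g_n$ is the interval bounded by $g_n(0)$ and $g_n^2(0)$. Let $X_n$ be the set of points of the core whose $g_n$-orbits avoid the interior of $J_{n+1}$. Let $d_n=\HD(X_n)$, and let $\Pre_n$ be the pressure restricted to the $f$-orbit of $X_n$.

We use the following standard facts \cite{MS,R}, for $f$ without neutral cycles. If $q_n=2$, then $X_n$ is finite and carries only a repelling fixed point of $g_n$. If $q_n\ge3$, then $X_n$ is a Cantor set on which $g_n$ is expanding and conjugate to a transitive subshift of finite type, with entropy in $(\frac12\log2,\log2]$. In both cases $\Pre_n$ is convex and analytic, has negative derivative, vanishes at $d_n<1$, and has a unique equilibrium state for each $t$. If $f$ is infinitely renormalisable there are just two further ergodic measures: $\delta_\beta$, and a measure on the post-critical set with zero entropy and zero exponent \cite{D,FG}. In that case
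\begin{equation}\label{eq:max}
\Pre(t)=\max\bigl(0,\sup_n\Pre_n(t)\bigr)\quad(t\ge0),\qquad \Pre_n(0)\le\frac{\log2}{p_n}.
\end{equation}

The idea that transitions come from competition between the $\Pre_n$, governed by their slopes and by the dimensions $d_n$, is due to Dobbs. He forces $d_n$ to increase by letting it tend to $1$. For stationary combinatorics, $d_n$ instead converges to the dimension attached to a fixed point of renormalisation. The fixed point itself has a single positive transition, as noted at the end of \cite{D}. For a quadratic map attracted to it, what matters is the side from which $d_n$ converges.

We determine that side near the Chebyshev map $f_{-2}$. A renormalisation of long period $q$ is slightly less convex than a parabola, by an amount proportional to $\lambda^{-q}$, where $\lambda$ is the multiplier at $\beta$. This lowers the multiplier at the next level, which enlarges the next restrictive interval and lowers the next dimension. The effect passes from level to level without changing sign.

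Renormalisation fixed points of long period were constructed by Eckmann, Epstein and Wittwer \cite{EEW}, and Lemma \ref{lem:ren} is in the spirit of their work. Inducing near $f_{-2}$ to estimate dimension is a known technique, see \cite{BD,DGM}. Identity (\ref{eq:hole}) is a form of the small-hole identity of Keller and Liverani \cite{KL}. We need these estimates for complex parameters, in order to differentiate them.

\section*{Results}

We begin with negative $t$. The first lemma adapts the classical metric in which $f_{-2}$ has constant slope.

\begin{lem}\label{lem:chi}
If $c>-2$, every ergodic $\mu\ne\delta_\beta$ satisfies $\chi_\mu\le\frac12\log a$.
\end{lem}
\beginpf
The measure lives on the core, where $|x|\le|c|<\beta$. Since $\beta-f(x)=\beta^2-x^2$, on the core we have
$$|Df(x)|^2\,\frac{\beta^2-x^2}{\beta^2-f(x)^2}=\frac{4x^2}{x^2+c+\beta}\le\frac{4c^2}{c^2+c+\beta}\le2\beta.$$
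Indeed $c+\beta=\beta(2-\beta)>0$, and the last inequality reduces to $(2-\beta)c^2\le(2-\beta)\beta^2$. Take logarithms and integrate.
\eprf

\begin{prop}\label{prop:neg}
Suppose that $f$ has topological entropy $h>0$ and no neutral or superattracting cycle. Then $f$ has exactly one phase transition $t_-$ in $(-\infty,0]$. It is of first order, and
$$-\frac{2h}{\log a}\le t_-\le-\frac{h}{\log a-h}.$$
There are two equilibrium states at $t_-$, and one at every other $t\le0$.
\end{prop}
\beginpf
The case $c=-2$, where $\Pre(t)=\max(-t\log4,(1-t)\log2)$, is classical. Let $c>-2$, and let $k$ be the number of initial renormalisations of period $2$. Then $g_k$ has entropy $2^kh>\frac12\log2$. Let $Y$ be the $f$-orbit of $X_k$ if $g_k$ is renormalisable, and of the core of $g_k$ otherwise.

An ergodic measure $\mu\ne\delta_\beta$ not carried by $Y$ is periodic, or else lives on the orbit of $J_{k+1}$ and has $h_\mu\le2^{-k}q_k^{-1}\log2$. Now $2^khq_k>2\log2$. This is clear if $q_k\ge4$. If $q_k=3$, then $e^{2^kh}$ is at least the golden mean, whose cube exceeds $4$. So $h_\mu\le h'$ for some constant $h'<h/2$. For $t\le0$ we have $\Pre(t)\ge\max(h,|t|\log a)$, and Lemma \ref{lem:chi} gives
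$$h_\mu-t\chi_\mu\le h'+\tfrac12|t|\log a\le\Pre(t)-(h/2-h').$$
Exponents are bounded below, since only an attracting cycle can have a negative one \cite{P}. Hence these measures play no role for $t\le0$ or for small $t>0$, and there $\Pre(t)=\max(-t\log a,\Pre(t,Y))$.

By Lemma \ref{lem:chi}, the slopes of $\Pre(\cdot,Y)$ are at least $-\frac12\log a$. So the two graphs cross exactly once, at a corner $t_-$ of $\Pre$. The bounds on $t_-$ follow from
$$(1+|t|)h\le\Pre(t,Y)\le h+\tfrac12|t|\log a\qquad(t\le0),$$
where the first inequality comes from Ruelle's inequality for the measure of maximal entropy.

It remains to see that near $[t_-,0]$ the function $\Pre(\cdot,Y)$ is analytic, with unique equilibrium states. If $g_k$ is renormalisable, it equals $\Pre_k$. Otherwise we use \cite[Theorem A]{PRL}: for a transitive $C^3$ interval map with non-flat critical points, positive entropy and all cycles hyperbolic repelling, both properties hold wherever the pressure exceeds $\sup_\mu(-t\chi_\mu)$. This applies to $g_k$ on its core, because $\Pre(0,Y)>0$ and $\Pre(t,Y)\ge|t|\log a>\frac12|t|\log a$ on $[t_-,0)$.
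\eprf

\remark The existence of $t_-$ and its upper bound are from \cite{D}, and analyticity near $0$ is in \cite[Proposition 5.6]{DM}. What is new is that no deeper level takes over at negative $t$. This fails for general smooth unimodal maps \cite{D}.

\begin{prop}\label{prop:crit}
Let $f$ be infinitely renormalisable with positive entropy, and put $t_*=\sup_nd_n$. Then $\Pre(t)>0$ for $t<t_*$ and $\Pre(t)=0$ for $t\ge t_*$. Phase transitions can accumulate only at $t_*$, and each one in $(0,t_*)$ has at least two equilibrium states. The following are equivalent:
\begin{enumerate}[(i)]
\item there are infinitely many phase transitions;
\item there are infinitely many $t$ with more than one equilibrium state;
\item $d_n<t_*$ for every $n$;
\item $\Pre$ is differentiable at $t_*$.
\end{enumerate}
If the periods $q_n$ are bounded, these are also equivalent to the existence of infinitely many first order transitions.
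\end{prop}
\beginpf
By Proposition \ref{prop:neg} we need only consider $t>0$, and thus only levels with $q_n\ge3$. Their functions $\Pre_n$ are distinct, as their values at $0$ differ. The sign of $\Pre$ is given by (\ref{eq:max}). By convexity,
\begin{equation}\label{eq:chord}
\Pre_n(t)\le\frac{\log2}{p_n}\Bigl(1-\frac t{t_*}\Bigr)\qquad(0\le t\le t_*).
\end{equation}
So on $(0,T]$, for $T<t_*$, only finitely many levels attain $\Pre$, and any two of them agree at finitely many points. Away from those points $\Pre$ is analytic and the equilibrium state is unique. This proves the preliminary assertions and that (i) implies (ii).

Suppose $d_n=t_*$. Then $\Pre(t)\ge|\Pre_n'(t_*)|(t_*-t)$, so (iv) fails. By (\ref{eq:chord}), only finitely many levels attain $\Pre$ on the whole of $(0,t_*)$. For $t>t_*$ the only equilibrium state is the post-critical measure. So (ii) fails too.

Suppose (iii) holds. If $\Pre$ were analytic on some $(T,t_*)$, it would coincide there with a single $\Pre_n$, giving $d_n=t_*$. So (i) holds. Each $\Pre_n$ is negative near $t_*$, so (\ref{eq:chord}) gives $\Pre(t)=o(t_*-t)$, which is (iv).

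Finally, let the $q_n$ be bounded. By Sullivan's bounds \cite[Chapter VI]{MS}, the rescaled $g_n$ form a precompact family of quadratic-like maps. Its limits are infinitely renormalisable, so their Cantor sets are expanding. These sets persist under perturbation, and their pressure functions vary continuously in $C^2([0,1])$. Hence $\Pre_n''\le C|\Pre_n'|$ on $[0,1]$, with $C$ independent of $n$. If there is no first order transition in $(T,t_*)$, then $\log|\Pre'|$ is continuous and piecewise $C$-Lipschitz there, so it is bounded. This contradicts (iv), which forces $\Pre'(t)\to0$ as $t\to t_*$.
\eprf

By a theorem of Lyubich \cite{L}, see also \cite{LY}, an infinitely renormalisable $f$ satisfies $\inf_n|J_{n+1}|/|J_n|=0$ if and only if its combinatorics is not \emph{essentially bounded}. Roughly, this means that the periods remain unbounded when time spent in saddle-node cascades is discounted. By the same work, there is then a subsequence along which $q_{n-1}\to\infty$ and the $g_n$ have quadratic-like extensions with moduli tending to infinity.

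\begin{prop}\label{prop:unb}
If $f$ is infinitely renormalisable and $\inf_n|J_{n+1}|/|J_n|=0$, then $f$ has infinitely many phase transitions, accumulating at $t_*=1$.
\end{prop}
\beginpf
Since every $d_n<1$, it suffices to show $t_*=1$. Fix a large $\tau$. Along a further subsequence the rescaled $g_n$ converge locally uniformly to a quadratic polynomial. Take $n$ far along it and write $J,p,g$ for $J_n,p_n,g_n$. Let $b\in\partial J$ be fixed by $g$, and let $\hat J$ be the open $\tau|J|$-neighbourhood of $J$.

We claim that
\begin{equation}\label{eq:space}
f^j(J)\cap\hat J=\emptyset\qquad(0<j<p).
\end{equation}
Otherwise there is $y\in f^j(J)\cap\hat J\setminus J$. Since $g$ is close to a quadratic polynomial, it is increasing on the interval from $b$ to $g^4(y)$ and moves its points away from $b$, with $g(y),\dots,g^4(y)$ in this order. The set $X_{n-1}$ is perfect and $g$-invariant and contains $b$, so it meets the fundamental domain $[g^2(y),g^3(y)]$. That domain lies in the interior of the $g$-invariant interval $f^j(J)$, so it is mapped into the interior of $J$. This contradiction proves (\ref{eq:space}). In particular $c\notin\hat J$, so $\hat J\subset I$.

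Let $\Lambda$ be the set of points of $I$ which never enter the interior of $J$. Apart from $\pm\beta$, each of them lands in some $X_m$ with $m<n$, so $\HD(\Lambda)\le t_*$. Each gap $G$ of $\Lambda$ has an entry time $k$, and $f^k$ maps $G$ diffeomorphically onto the interior of $J$.

This map extends to a diffeomorphism from an interval $\hat G\subset I$ onto $\hat J$. Indeed, let $y$ be an endpoint of the monotonicity interval of $f^k$ containing $G$, with $f^i(y)=0$ and $i<k$. The interval between $0$ and $f^i(G)$ contains half of $J$. By monotonicity, $f^{k-i}(J)$ is disjoint from $f^k(G)$, so $p$ does not divide $k-i$. Thus $f^k(y)\notin\hat J$ by (\ref{eq:space}). Since $f$ has negative Schwarzian derivative, $f^k$ expands cross-ratios, and both components of $\hat G\setminus G$ have length at least $\tau'|G|$, where $\tau'=\tau^2/(1+2\tau)$.

Let $G'\ne G$ be a gap with entry time $k'\le k$. If $x\in G'\cap\hat G$, then $f^k(x)\in\hat J\cap f^{k-k'}(J)\subset J$, so $x\in\overline G$, which is absurd. Hence any two gaps, including the unbounded ones, are separated by at least $\tau'$ times the length of the shorter. So $\Lambda$ has Newhouse thickness at least $\tau'$, and $\HD(\Lambda)\ge\log2/\log(2+1/\tau')$ by \cite[Chapter 4]{PT}. Let $\tau\to\infty$.
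\eprf

We turn to bounded combinatorics, using the renormalisation type considered in \cite{D}.

\begin{dfn}
A renormalisation of $g$ of period $q\ge3$ is \emph{simple} if $g^2(0),\dots,g^{q-1}(0)$ all lie on the opposite side of $0$ from $g(0)$. For a sequence $\omega=(\omega_n)_{n\ge0}$ of integers $\omega_n\ge3$, let $f_\omega$ be the quadratic map whose renormalisations are all simple, with $q_n=\omega_n$. It is unique by \cite{GS,L}.
\end{dfn}

Let $\cal B$ be the space of bounded holomorphic functions on $\{|y|<100\}$ with the supremum norm, and let $\one$ be the constant function $1$. For $(w,c)\in{\cal B}\times\mathbb C$ near $(0,-2)$, put
$$g_{w,c}(x)=c+x^2+x^4w(x^2),\qquad|x|<10.$$
This map has fixed points $\alpha$ near $-1$ and $\beta$ near $2$. Let $\lambda$ be the multiplier of $\beta$. The equation $c=-\beta$ defines a holomorphic function $c=C_\infty(w)$. Let $\ell$ be the derivative at $w=0$ of $w\mapsto\log\lambda(w,C_\infty(w))$. For constant $w$, the equation reads $\beta+w\beta^3=2$ and gives $\lambda=4+2w\beta^3$. Therefore
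$$\ell(\one)=4.$$

Fix a sufficiently small $r>0$ and set
$$\Omega_q=\{(w,c'):\|w\|<r/q,\ |c'+2|<r\},\qquad\gamma=\gamma_q(w)=4^{-q}e^{-q\ell(w)}.$$
From now on $q$ is large, $o(1)$ refers to $q\to\infty$, and all estimates are uniform in the remaining variables. The holomorphic functions we construct are real at real points.

\begin{lem}\label{lem:ren}
There are holomorphic maps $C_q,\eps:\Omega_q\to\mathbb C$ and $W_q:\Omega_q\to\cal B$ such that $g=g_{w,C_q(w,c')}$ satisfies
$$-\eps^{-1}g^q(\eps x)=g_{W_q(w,c'),\,c'}(x).$$
Moreover $\eps=(2\pi+o(1))\gamma$, $\;W_q=-(\one+o(1))\gamma$, and
$$C_q=C_\infty(w)+\bigl(\tfrac32\pi^2+o(1)\bigr)\gamma,\qquad\partial_{c'}C_q=(6\pi^2+o(1))\gamma^2.$$
\end{lem}
\beginpf
For $g=g_{w,c}$, let $\Phi$ be the linearising map on $|z|<8$ with $\Phi(\lambda z)=g(\Phi(z))$, $\Phi(0)=\beta$ and $\Phi'(0)=-1$. Let $\Theta$ be its inverse on $|y|<7/5$. For $|s|<2$, let $\eta(s)$ be the value of $x^2$ for which $g(x)=-\Phi(s)$. These maps depend holomorphically on $(w,c)$. At $(0,-2)$ they are
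$$\Phi(z)=2\cos\sqrt z,\qquad\eta(s)=4\sin^2(\sqrt s/2),\qquad\Theta=\theta^2,$$
where $\theta(y)=\pi/2-\arcsin(y/2)$. In particular $\Theta$ and $\eta$ are univalent. Since $g$ is even,
\begin{equation}\label{eq:iter}
x^2=\eta(s)\ \Longrightarrow\ g^k(x)=\Phi(\lambda^{k-1}s)\qquad(k\ge2,\ |\lambda^{k-1}s|<8).
\end{equation}

The zero $\xi$ of $\eta$ satisfies $\Phi(\xi)=-c$. It vanishes exactly when $c=C_\infty(w)$, and $\partial_c\xi=1+\partial_c\beta=2/3$ at $(0,-2)$. So we may use $\xi$ as a parameter in place of $c$. Take $\xi=4\gamma\zeta$ with $|\zeta-\pi^2/4|<1$. From $\log\lambda=\log4+\ell(w)+O(\|w\|^2+|\xi|)$ we get $\lambda^{1-q}=(4+o(1))\gamma$. Put
$$z=\lambda^{q-1}\xi=\zeta+o(1),\qquad\eps=-\lambda^{1-q}\eta'(\xi)/\Phi'(z).$$
By (\ref{eq:iter}), $g^q(\eps x)=\Phi\bigl(z-\eps x^2/\Phi'(z)+O(\eps^3x^4)\bigr)$ for $|x|<10$. Hence
$$-\eps^{-1}g^q(\eps x)=-\frac{\Phi(z)}\eps+x^2-\eps\frac{\Phi''(z)}{2\Phi'(z)^2}\,x^4+O(\eps^2x^4).$$
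We must solve $\Phi(z)+\eps c'=0$. The left side is $2\cos\sqrt\zeta+o(1)$. By Rouch\'e's theorem there is a unique solution $\zeta=\pi^2/4+o(1)$, holomorphic in $(w,c')$. There $\Phi'(z)=-2/\pi+o(1)$ and $\Phi''(z)=4/\pi^3+o(1)$, and implicit differentiation gives $\partial_{c'}\zeta=(\pi/2+o(1))\eps$. Together with $\partial_\xi c=3/2+o(1)$, these give the four formulae.
\eprf

Keep this notation. Let $\hat\beta=\beta(c')+o(1)$ be the fixed point near $2$ of $g_{W_q,c'}$. For real parameters put $J=[-\eps\hat\beta,\eps\hat\beta]$.

\begin{lem}\label{lem:dim}
There are a constant $\kappa>0$ and holomorphic functions $D_q$ on $\Omega_q$, with
$$1-D_q(w,c')=\Bigl(\frac{2\beta(c')}{\log2}+o(1)\Bigr)\gamma,$$
such that the following holds whenever $(w,c')$ is real and $g^q(J)\subset J$. The first renormalisation of $g$ is simple of period $q$, with restrictive interval $J$. The set $X$ of points of the core whose orbits avoid the interior of $J$ has dimension $D_q$. It carries an ergodic measure with $h_\mu=D_q\chi_\mu$ and $\chi_\mu\ge\kappa$.
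\end{lem}
\beginpf
We construct inverse branches of iterates of $g$ on $U=\{|y|<5/4\}$. On $U$ we have $|\theta-\pi/2|\le\arcsin(5/8)<0.676$.

\step{Outer branches} Write $\eta(s)=(s-\xi)E(s)$, so that $E$ has no zeros. For $2\le k<q$ put
$$\psi_k=\sqrt{\eta(\lambda^{1-k}\Theta)}=\lambda^{(1-k)/2}\;\sqrt{\Theta-\lambda^{k-q}z}\;\sqrt{E(\lambda^{1-k}\Theta)}.$$
By (\ref{eq:iter}), $\pm\psi_k$ are inverse branches of $g^k$. The first factor is $2^{1-k}e^{O(r)}$. The second is the square root of $(\theta-\vartheta)(\theta+\vartheta)+o(1)$, where $\vartheta=2^{k-q}\pi/2\le\pi/4$. As $0.676<\pi/4$, it stays in a fixed compact subset of the right half-plane. The third factor is near $1$ for large $k$. For each fixed $k$, $\psi_k$ converges to $2\sin(2^{-k}\theta)$, which on $\overline U$ has positive real part and modulus less than $2\sinh(0.562)<6/5$. Since $\arg\eps=O(r)$, it follows that $\psi_k/\eps$ maps $U$ into
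$$\mathbb H=\{Y:\mathrm{Re}\,Y>0,\ |\eps Y|<6/5\}.$$
Also $\log\psi_k=-k\log2+O(1)$. Differentiating $\psi_k^2$ gives the same estimate for $\log(-\psi_k')$.

\step{Central branches} For $Y\in\mathbb H$ and $y=-\eps Y$, define $\varphi(Y)$ by $\eps^2\varphi(Y)^2=\eta(\lambda^{1-q}\Theta(y))$. Then $g^q(\pm\eps\varphi(Y))=-\eps Y$. Since $y-\Phi(z)=-\eps(Y-c')$, we may take $\varphi(Y)=e(y)\sqrt{Y-c'}$, where
$$e(y)^2=\Phi'(z)\,\frac{\Theta(y)-z}{y-\Phi(z)}\,\frac{E(\lambda^{1-q}\Theta(y))}{E(\xi)}
=\frac{\arcsin(y/2)}{y/2}\Bigl(1-\frac{\arcsin(y/2)}\pi\Bigr)+o(1).$$
On $U$ the last two factors are within $0.081$ and $0.216$ of $1$, so $|e^2-1|<1/3$. We choose $e$ with positive real part. As $\mathrm{Re}(Y-c')>2-r$, we get $\varphi(\mathbb H)\subset\mathbb H$ and
$$|\varphi'(Y)|\le\frac{|e(y)|}{2|Y-c'|^{1/2}}+O(|\eps|^{1/2})\le\frac12.$$
Moreover $2\varphi\varphi'=\Phi'(z)\Theta'(y)(1+o(1))$, so $\arg\varphi'$ is bounded.

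For $j\ge0$ put $\psi_{k,j}=\eps\,\varphi^j(\psi_k/\eps)$, where $\varphi^j$ is the $j$th iterate. Then $\pm\psi_{k,j}$ are inverse branches of $g^{k+jq}$ mapping $U$ into $\{|x|<6/5\}$. Since $|\eps/\psi_k|=O(2^{-q})$, the first application of $\varphi$ has derivative $O(2^{-q/2})$. Thus
\begin{equation}\label{eq:tail}
|\psi_{k,0}'|\le C2^{-k},\qquad|\psi_{k,j}'|\le C2^{-k-j-q/2}\quad(j\ge1),
\end{equation}
and $|\arg(-\psi_{k,j}')|\le C(j+1)$, with $C$ independent of $q$ and of small $r$.

\step{Real parameters} Let $V=[\alpha,-\alpha]$. From $\Theta(\alpha)=\lambda\Theta(-\alpha)$ we get
$$\psi_2(\alpha)=-\alpha,\qquad\psi_{k+1}(\alpha)=\psi_k(-\alpha),\qquad v:=\psi_{q-1}(-\alpha)=\eps\varphi(-\alpha/\eps).$$
So the intervals $\psi_k(V)$ tile $[v,-\alpha]$. As $\varphi$ is an increasing contraction fixing $\hat\beta$, the intervals $\pm\psi_{k,j}(V)$ tile $V\setminus J$.

For $|x|<v$ we have $g(x)<\alpha$, and (\ref{eq:iter}) gives $g^k(x)>-\alpha$ for $2\le k<q$. Every restrictive interval of period greater than $1$ lies in $V$. So if $g^q(J)\subset J$, the first renormalisation is as stated. Every point of the core enters $V$. Hence $X$ contains the limit set of the system $\{\pm\psi_{k,j}\}$, and all but countably many points of $X$ land in that limit set. The two sets have the same dimension.

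\step{The transfer operator} For $(w,c')\in\Omega_q$ and complex $t$ with $|t-1|<r$, consider the operator
$${\cal L}_tu=\sum_{k,j}(-\psi_{k,j}')^t\bigl(u\circ\psi_{k,j}+u\circ(-\psi_{k,j})\bigr)$$
on bounded holomorphic functions on $U$. By (\ref{eq:tail}) and the bound on arguments, it is holomorphic in $(w,c',t)$. It converges in norm, uniformly, to the operator of the system $\{\pm2\sin(2^{-k}\theta)\}_{k\ge2}$. In the coordinate $\theta$, this system is affine with slopes $\pm2^{-k}$. Its operator therefore has leading eigenvalue $2\sum_{k\ge2}2^{-kt}$, which is simple and isolated for $t$ near $1$, with eigenfunction $(4-y^2)^{-t/2}$. At $t=1$ this eigenvalue equals $1$ and has derivative $-3\log2$.

By perturbation theory, ${\cal L}_t$ has an eigenvalue $\rho(t)$ and an eigenfunction $u_t$, holomorphic in $(w,c',t)$, converging uniformly to these. Let $D_q=1+o(1)$ be the solution of $\rho(t)=1$; it is holomorphic on $\Omega_q$. For real parameters and real $t$, $u_t$ is positive on $V$, so $\log\rho(t)$ is the pressure of the system. By Bowen's formula \cite{MU}, $D_q$ is the dimension of its limit set.

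For real parameters the tiling gives
\begin{equation}\label{eq:hole}
(1-\rho(1))\int_\alpha^{-\alpha}u_1=\int_{-\eps\hat\beta}^{\eps\hat\beta}u_1.
\end{equation}
Both sides are holomorphic, so this holds throughout $\Omega_q$. The integrals are $\pi/3+o(1)$ and $(\beta(c')+o(1))\eps$ respectively. Also $1-\rho(1)=\rho(D_q)-\rho(1)=(3\log2+o(1))(1-D_q)$. The formula for $1-D_q$ follows.

Finally, for real parameters consider the invariant Gibbs measure of the system at $t=D_q$. Its exponent is $-\rho'(D_q)=3\log2+o(1)$, and its entropy is $D_q$ times this. It gives $\pm\psi_{k,j}(V)$ mass $O(\sup|\psi_{k,j}'|^{D_q})$, since $u_t$ is uniformly bounded above and below on $V$. By (\ref{eq:tail}), the inducing time $k+jq$ has mean $O(1)$. Spreading this measure along orbits gives $\mu$, by Abramov's formula.
\eprf

\begin{prop}\label{prop:main}
For every sufficiently large $q$ the following holds. Write $\sL=q$ and $\sH=q+1$, and let $\omega\in\{\sL,\sH\}^{\mathbb N}$. Then $f_\omega$ has $t_*<1$, and all its phase transitions in $(0,t_*)$ are of first order.
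\begin{enumerate}[(a)]
\item If $\omega=\sL\sH\sH\sH\cdots$, these transitions form a sequence $t_0<t_1<\cdots$ converging exponentially fast to $t_*$. At $t_n$ there are exactly two equilibrium states, carried by the orbits of $X_n$ and $X_{n+1}$.
\item If $\omega_0=\sH$, there is no phase transition in $(0,t_*)$.
\item If $\omega_0=\sL$ and $\omega$ contains the word $\sH^k\sL^k$ for every $k$, there are infinitely many. The parameters of these maps form a set of positive Hausdorff dimension.
\end{enumerate}
In particular, for almost every $\omega$ with respect to fair coin tossing, $f_\omega$ has infinitely many phase transitions if and only if its first period is $q$.
\end{prop}
\beginpf
Put $\delta=4^{-q}$. Fix $K\ge1$ with $\|DC_\infty\|\le K-1$ near $0$. Let $Z$ be the convex set of real $(w,c)$ with $\|w\|\le2\delta$ and $|c+2|\le(2K+16)\delta$. Let $m\in\{\sL,\sH\}$. By Lemma \ref{lem:ren}, $(W_m,C_m)$ maps $Z$ into itself.

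By Cauchy's estimates, a holomorphic function which is $o(1)$ on $\Omega_m$ has, on $Z$, $w$-derivative $o(m)$ and $c'$-derivative $o(1)$. So Lemmas \ref{lem:ren} and \ref{lem:dim} give the following on $Z$, where $N_m=\log(1-D_m)$:
\begin{align}
\partial_wW_m[v]&=m4^{-m}\bigl(\ell(v)\one+o(\|v\|)\bigr),&\partial_{c'}W_m&=O(\delta),\label{eq:dW}\\
\|\partial_wC_m\|&\le K,&\partial_{c'}C_m&=(6\pi^2+o(1))16^{-m},\label{eq:dC}\\
\partial_wN_m[v]&=-m\bigl(\ell(v)+o(\|v\|)\bigr),&\partial_{c'}N_m&=-\tfrac16+o(1).\label{eq:dN}
\end{align}
Also $1-D_m=(4/\log2+o(1))4^{-m}$ on $Z$. In particular, every value of $D_\sH$ on $Z$ exceeds every value of $D_\sL$ by at least $\delta$.

\step{Chains} A \emph{chain} with symbols $\omega$ is a sequence $(w_n,c_n)_{n\ge0}$ in $Z$ such that
$$w_{n+1}=W_{\omega_n}(w_n,c_{n+1}),\qquad c_n=C_{\omega_n}(w_n,c_{n+1}).$$
Its dimensions are $d_n=D_{\omega_n}(w_n,c_{n+1})$. Deleting initial terms of a chain leaves a chain. Given a second chain, marked with tildes, write $\Delta w_n=\tilde w_n-w_n$ and so on, and put $e_n=\max(\|\Delta w_n\|,|\Delta c_n|/2K)$. If $\omega_n=\tilde\omega_n$, then (\ref{eq:dW}) and (\ref{eq:dC}) give
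\begin{equation}\label{eq:contr}
\max\bigl(\|\Delta w_{n+1}\|,\ |\Delta c_n|/2K\bigr)\le\tfrac23\max(e_n,e_{n+1}).
\end{equation}

The same estimate shows that the chain equations, with $w_0=0$, define a contraction of $Z^{\mathbb N}$. So each $\omega$ has a unique chain with $w_0=0$. As $c_n>C_\infty(w_n)$, each $g_{w_n,c_n}$ preserves its interval $[-\beta,\beta]$. By the two lemmas, $f_{c_0}=f_\omega$, its renormalisations $g_n$ are linearly conjugate to $g_{w_n,c_n}$, and $d_n=\HD(X_n)$. In particular $t_*<1$.

If two chains have the same symbols at $n-1$ and $n$, then (\ref{eq:contr}) gives
\begin{equation}\label{eq:maxp}
e_n\le\tfrac23\max(e_{n-1},e_{n+1}).
\end{equation}
So if their symbols agree from $n-k\ge0$ to $n+k$, then $\Delta d_n=O((2/3)^k)$.

\step{Changing the past} \emph{Suppose $\omega_0=\sL$, $\tilde\omega_0=\sH$, and $\omega_n=\tilde\omega_n$ for $n\ge1$. Then $\tilde d_n>d_n$ for all $n$.}

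We already know this for $n=0$. Let $n\ge1$. Taking the supremum of (\ref{eq:maxp}) over indices greater than $n$ gives $e_{n+1}\le e_n$. Then (\ref{eq:contr}) gives $e_n=\|\Delta w_n\|$, so $|\Delta c_{n+1}|\le2K\|\Delta w_n\|$. Suppose that
\begin{equation}\label{eq:cone}
\ell(\Delta w_n)>2\|\Delta w_n\|.
\end{equation}
Integrate (\ref{eq:dW}) and (\ref{eq:dN}) along a segment in $Z$, with $m=\omega_n$. The terms in $\Delta c_{n+1}$ lack the factor $m$ and are absorbed in the errors. We get, uniformly in $n$,
\begin{equation}\label{eq:past}
\begin{split}
\Delta w_{n+1}&=m4^{-m}\,\ell(\Delta w_n)\,(\one+o(1)),\\
\Delta\log(1-d_n)&=-m\,\ell(\Delta w_n)\,(1+o(1)).
\end{split}
\end{equation}
Thus $\tilde d_n>d_n$. Since $\ell(\one)=4$, inequality (\ref{eq:cone}) holds at $n+1$. It holds at $n=1$ because $\Delta w_1=\frac34\delta(\one+o(1))$ by Lemma \ref{lem:ren}. The claim follows by induction.

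\step{Changing the future} \emph{Suppose $w_0=\tilde w_0=0$ and the symbols first differ at $k$, with $\omega_k=\sH$ and $\tilde\omega_k=\sL$. Then $\tilde d_n>d_n$ for $n<k$, and $\Delta c_0\ge\delta^{2k+1}$.}

We show by induction that $\|\Delta w_n\|\le|\Delta c_n|/2K$ for $n\le k$. This is trivial for $n=0$. If it holds at $n<k$, then (\ref{eq:dC}) gives $\Delta c_n=A_n\delta^2\Delta c_{n+1}$ with $1\le A_n=O(1)$. Then (\ref{eq:dW}) gives $\|\Delta w_{n+1}\|=O(\delta)|\Delta c_{n+1}|$, completing the induction. By Lemma \ref{lem:ren},
$$\Delta c_k=C_\infty(\tilde w_k)-C_\infty(w_k)+\bigl(\tfrac98\pi^2+o(1)\bigr)\delta,$$
and $|C_\infty(\tilde w_k)-C_\infty(w_k)|\le|\Delta c_k|/2$. So $\Delta c_k\ge\delta$, and $\Delta c_n\ge\delta^{2(k-n)+1}$ for $n\le k$. For $n<k$ we have $\|\Delta w_n\|=O(\delta^2)\Delta c_{n+1}$, so (\ref{eq:dN}) gives $\Delta\log(1-d_n)=-(\frac16+o(1))\Delta c_{n+1}<0$.

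\step{Slopes} Lemma \ref{lem:dim} and convexity give $\Pre_n'\le-\kappa/p_n$ on $[0,d_n]$. Since $|Dg_j|\le5$ on $J_j$, we have $|\Pre_j'|\le(\log5)/(qp_n)$ for $j>n$. So $\Pre_n-\Pre_j$ has negative derivative on $[0,d_n]$. At a transition in $(0,t_*)$, two levels attain the positive value of $\Pre$. Their slopes differ, so the transition is of first order.

\step{Proof of (a)} Compare the chain of $\sL\sH\sH\cdots$ with its own shift. Changing the past gives $d_{n+1}>d_n$ for all $n$. By (\ref{eq:past}), $d_2-d_1=O(q\delta^2)<d_1-d_0$, and
$$\frac{d_{n+2}-d_{n+1}}{d_{n+1}-d_n}=(1+o(1))\,q4^{-q}\qquad(n\ge1).$$
The function $\Pre_n-\Pre_{n+1}$ is positive at $0$ and negative at $d_n$, so it has a single zero $t_n$ in $(0,d_n)$. The slope bounds give $\kappa(d_n-t_n)\le q^{-1}(d_{n+1}-t_n)\log5$. Hence $d_n-t_n<d_{n+1}-d_n$, and so
$$d_{n-1}<t_n<d_n\qquad(n\ge1).$$
Thus $t_n$ increases exponentially fast to $t_*$. Put $t_{-1}=0$. On $[t_{n-1},t_n]$ we have $\Pre_n\ge\Pre_{n+1}>\Pre_{n+2}>\cdots$, with equality only at $t_n$. For $n\ge1$ we also have $\Pre_n\ge\Pre_{n-1}$ there, with equality only at $t_{n-1}$, and the levels before $n-1$ are negative. This proves (a).

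\step{Proof of (b)} Let $n\ge1$. If $\omega_n=\sL$, then $d_n<d_0$. Suppose $\omega_n=\sH$. Lemma \ref{lem:ren} gives $\ell(w_n)\le-(1+o(1))\delta$. As $w_0=0$ and $c_{n+1}-c_1=O(\delta)$, estimate (\ref{eq:dN}) gives
$$\log(1-d_n)-\log(1-d_0)\ge(1+o(1))q\delta-O(\delta)>0.$$
So again $d_n<d_0$. Thus $\Pre_0-\Pre_n$ is positive at $d_0$, and hence on $[0,d_0]$. Therefore $t_*=d_0$ and $\Pre=\Pre_0$ on $[0,t_*]$.

\step{Proof of (c)} For $k\ge1$, let $d^{(k)}$ be the dimension $d_k$ of the quadratic map with symbols $\sL\sH^k\sL^\infty$. Compare any chain having those symbols with the shifted chain of $\sL\sH^{k+1}\sL^\infty$. Changing the past shows that its dimension $d_k$ is less than $d^{(k+1)}$. In particular, $d^{(k)}$ increases strictly to a limit $d^*$.

Let $\omega$ be as in (c). If $\omega_n=\sL$, then $d_n<d^{(1)}$. If $\omega_n=\sH$, then $\omega_0\cdots\omega_n$ ends in $\sL\sH^k$ for some $k\ge1$, because $\omega_0=\sL$. Changing the future after $n$ to $\sL^\infty$ does not decrease $d_n$. By the previous paragraph, $d_n<d^{(k+1)}$. So $d_n<d^*$ for all $n$. On the other hand, let $n$ be the position of the last $\sH$ in a word $\sH^k\sL^k$. Then $d_n=d^{(k)}+O((2/3)^k)$ by (\ref{eq:maxp}). Hence $t_*=d^*$ is not attained, and Proposition \ref{prop:crit} gives infinitely many transitions.

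These sequences have coin-tossing measure $1/2$. By the bound on $\Delta c_0$, the sequences whose parameters lie in a given interval of length less than $\delta^{2k+1}$ have measure at most $2^{-k-1}$. By the mass distribution principle, the parameters in (c) form a set of dimension at least $1/(4q)$.
\eprf

The maps with symbols $\sL\sH\sH\cdots$ and $\sH\sH\sH\cdots$ show that condition (iii) of Proposition \ref{prop:crit} cannot be replaced by any condition on the tail of the combinatorics. Two questions are left open. First, for unbounded periods, Propositions \ref{prop:crit} and \ref{prop:unb} give non-analyticity and coexisting equilibrium states, but we have not shown that infinitely many of these transitions are of first order. Second, the proof of Proposition \ref{prop:main} needs $q$ large, so it does not decide whether an eventually period-tripling map can have infinitely many transitions.

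\end{document}
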